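\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[The Levi problem for slice regular functions]{Domains of existence and the Levi problem for slice regular functions in several quaternionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jin, Ren and Sabadini proved a Cartan-Thullen theorem for slice regular functions of one quaternionic variable. We determine the domains of existence in $\HH^n$ for every $n$: they are the components of spaces $X_\HH$ attached to pseudoconvex Riemann domains $X$ over $\CC^n$. For $n\ge2$ the Cartan-Thullen equivalence breaks down, since slice regular convexity is a strictly stronger property. Moreover, the Levi problem has a negative answer. A proper subdomain of $\HH^n$ can be locally a domain of existence and carry only entire slice regular functions, and in $\HH^2$ there is a bounded counterexample with real analytic, strictly Levi convex boundary. On the cone of commuting variables, with the slice topology, we obtain a positive answer in every dimension, provided the symmetric part of the domain has $C^2$ boundary.
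\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find the natural domains of slice regular functions of several quaternionic variables. For holomorphic functions this is done by two theorems. By the theorem of Cartan and Thullen \cite{CT}, domains of existence are the holomorphically convex domains. By Oka's solution \cite{Oka} of the problem of Levi \cite{Levi}, they can be recognized locally at the boundary.

Slice regular functions of one variable go back to Gentili and Struppa \cite{GS}. Dou, Ren and Sabadini \cite{DRS1} studied them on sets without axial symmetry by means of the slice topology. Dou, Jin, Ren and Sabadini \cite{DJRS} then proved that, for slice-open subsets of $\HH$, being a domain of existence is equivalent to slice regular convexity and to $2$-path-symmetry. Pseudoconvexity does not appear in their theorem, because the slices have complex dimension one.

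We consider two theories in several variables. The first is that of Ghiloni and Perotti \cite{GP}; see \cite{CSS} for a related one. It lives on open subsets of $\HH^n$ and contains the ordered power series $\sum x_1^{k_1}\cdots x_n^{k_n}a_k$. A local version is due to Perotti \cite{P}, and the study of non-symmetric domains is raised as an open question in \cite{GhS}. The second theory \cite{RY,DRS2} lives on the cone $\HH^n_s$ of commuting $n$-tuples, where examples of domains of slice regularity and a necessary condition are given in \cite{DJRS0}. We know of no published characterization of the domains of existence in either theory.

The two theories behave differently. A point $x\in\HH^n$ determines up to $2^n$ points of $\CC^n$, related by conjugation of some coordinates. A slice regular germ at $x$ amounts to independent holomorphic germs at all these points, and it is singular as soon as one of them is. This leads to the description of all domains of existence in Theorem \ref{thm-main}. For $n\ge2$ partial conjugations do not preserve pseudoconvexity, so several complex structures take part in forming the boundary. A singular set for one structure can then end inside a singular set for another. No local test detects this, and the Levi problem has a negative answer (Theorem \ref{thm-levi}). On the cone only simultaneous conjugation occurs. There we use the Riemann domains and the extension formula of \cite{DJRS}; the new point is that these Riemann domains are Stein under a smoothness assumption (Theorem \ref{thm-cone}).

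The paper is arranged as follows. Section \ref{sec-main} contains the definitions and statements. In Section \ref{sec-riemann} we construct the spaces $X_\HH$. Section \ref{sec-int} deals with convexity and interpolation, and Section \ref{sec-ex} with the counterexamples. In Section \ref{sec-cone} we study the Riemann domains needed on the cone. The proofs are completed in Section \ref{sec-proof}.

\section{Main results}\label{sec-main}

In this section we fix the notation and state the theorems. Let $\Sp:=\{I\in\HH:I^2=-1\}$, and identify $\CC$ with $\RR+\RR i\subset\HH$. For $z=\alpha+i\beta\in\CC^n$, $J\in\Sp^n$ and $\eps\in\{\pm1\}^n$, put
\[
z^J:=(\alpha_k+J_k\beta_k)_{k=1}^n\in\HH^n,\qquad z^\eps:=(\alpha_k+i\eps_k\beta_k)_{k=1}^n\in\CC^n.
\]
For $x=z^J$, put
\[
\Sp_x:=\{z^{J'}:J'\in\Sp^n\},\qquad [x]:=\Sp_x\cap\CC^n=\{z^\eps:\eps\in\{\pm1\}^n\}.
\]
A set $D\subset\CC^n$ is \emph{symmetric} if it is invariant under all the maps $z\mapsto z^\eps$. The set $\Omega_D:=\{x\in\HH^n:[x]\subset D\}$ is then called \emph{axially symmetric}. On $\HH^n$ we use the Euclidean topology, and a domain is a nonempty connected open set.

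Write $\OO(D,\HH):=\OO(D)+\OO(D)j$. For $D$ open and symmetric and $\Phi\in\OO(D,\HH)$, define a function on $\Omega_D$ by
\begin{equation}\label{eq-ext}
\ext\Phi(z^J):=\sum_{H\subset\{1,\dots,n\}}J_HF_H(z),\qquad F_H(z):=2^{-n}i^{-|H|}\sum_\eps\eps_H\Phi(z^\eps).
\end{equation}
Here $J_H$ and $\eps_H$ are the products of the entries with index in $H$, in increasing order. We have $(\ext\Phi)|_D=\Phi$. By \cite{GP}, a slice function is determined by its restriction to $D$, and it is slice regular exactly when that restriction is holomorphic. Thus the functions $\ext\Phi$ are the slice regular functions of \cite{GP}.

\begin{defn}
A function on an open set $\Omega\subset\HH^n$ is \textbf{slice regular} if near each point it agrees with a function of the form $\ext\Phi$. These functions form the class $\SR(\Omega)$.
\end{defn}

On axially symmetric sets this gives nothing new, by Lemma \ref{lem-cap}. On slice domains of $\HH$ it gives the usual class, by \cite{GSt}. The next definition is modelled on \cite{DJRS}.

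\begin{defn}\label{def-ex}
Let $\mathcal F\subset\SR(\Omega)$. We say that $\mathcal F$ \textbf{extends beyond} $\Omega$ if there are open sets $\Omega_1,\Omega_2$ such that $\varnothing\ne\Omega_1\subset\Omega\cap\Omega_2$, the set $\Omega_2$ is connected and not contained in $\Omega$, and each $f\in\mathcal F$ agrees on $\Omega_1$ with a member of $\SR(\Omega_2)$.

The set $\Omega$ is a \textbf{domain of slice regularity} if $\SR(\Omega)$ does not extend beyond it, and a \textbf{domain of existence} if some single function does not. It is \textbf{slice regularly convex} if, for each compact $K\subset\Omega$, the hull
\[
\widehat K_\Omega:=\Big\{x\in\Omega:\exists\,C_x>0\ \ \forall f\in\SR(\Omega),\ \ |f(x)|\le C_x\sup_K|f|\Big\}
\]
is relatively compact in $\Omega$.
\end{defn}

A Riemann domain is a Hausdorff space, possibly disconnected, with a local homeomorphism to $\CC^n$ or to $\HH^n$. A Riemann domain $X$ over $\CC^n$ is pseudoconvex if $-\log\delta_X$ is plurisubharmonic, where $\delta_X$ is the boundary distance.

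\begin{defn}
For a Riemann domain $X$ over $\CC^n$, let
\[
X_\HH:=\{(x,\sigma):x\in\HH^n,\ \sigma\text{ is a section of $X$ over the finite set }[x]\}.
\]
\end{defn}

This is a Riemann domain over $\HH^n$; see Section \ref{sec-riemann}. If $X\subset\CC^n$, then $X_\HH=\Omega_D$ with $D=\bigcap_\eps X^\eps$.

\begin{thm}\label{thm-main}
For a domain $\Omega\subset\HH^n$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is a domain of existence.
\item $\Omega$ is a domain of slice regularity.
\item $\Omega$ is isomorphic over $\HH^n$ to a component of $X_\HH$, for some pseudoconvex Riemann domain $X$ over $\CC^n$.
\end{enumerate}
Such a domain is axially symmetric. More generally, the maximal continuations of slice regular germs are defined exactly on the components of these spaces $X_\HH$.
\end{thm}

\begin{thm}[Interpolation Theorem]\label{thm-int}
For an axially symmetric domain $\Omega=\Omega_D$ the following are equivalent:
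\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is slice regularly convex.
\item If a sequence $(x_\nu)$ in $\Omega$ has no accumulation point in $\Omega$ and the sets $\Sp_{x_\nu}$ are distinct, then every sequence in $\HH$ has the form $(f(x_\nu))$ with $f\in\SR(\Omega)$.
\item $D$ is pseudoconvex.
\end{enumerate}
\end{thm}

\begin{example}
Let $n\ge2$ and $X=\{z_1\ne z_2\}$. Then $X_\HH=\{x:x_1\notin\Sp_{x_2}\}$ is a domain of existence; for $n=2$ it is the domain of the slice Cauchy kernel. Here $D=\{z_1\ne z_2,\ z_1\ne\bar z_2\}$. This set is not pseudoconvex, since holomorphic functions extend locally across a real subspace of codimension two which is not complex. So a domain of existence need not be slice regularly convex.
\end{example}

\begin{defn}
A domain $\Omega=\Omega_D$ is \textbf{locally a domain of existence} if each boundary point has an axially symmetric open neighborhood $N$ such that all components of $\Omega\cap N$ are domains of existence. If $D$ has $C^2$ boundary, $\Omega$ is \textbf{(strictly) Levi convex} if for every $x\in\partial\Omega$ the hypersurface $\partial D$ is (strictly) Levi pseudoconvex at one or more points of $[x]$.
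\end{defn}

Part (i) of the next theorem shows that this is the correct Levi condition.

\begin{thm}[Levi problem in $\HH^n$]\label{thm-levi}\
\begin{enumerate}[label=(\roman*)]
\item Let $D$ have $C^2$ boundary. If $\Omega_D$ is a domain of existence, it is Levi convex. If it is strictly Levi convex, it is locally a domain of existence.
\item For each $n\ge2$ there is a domain $\Omega_D\ne\HH^n$ which is locally a domain of existence and on which every slice regular function extends to $\HH^n$.
\item There is a bounded, strictly Levi convex domain $\Omega_D\subset\HH^2$ with real analytic boundary which is not a domain of slice regularity.
\end{enumerate}
In (ii) and (iii), $D$ is connected and meets $\RR^n$.
\end{thm}

We turn to the cone, following \cite{DRS2}. For $I\in\Sp$ write $z^I:=z^{(I,\dots,I)}$, and let $\HH^n_s:=\{z^I:z\in\CC^n,\ I\in\Sp\}$. A set $\Omega\subset\HH^n_s$ is open in the slice topology if all the sets
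\[
U_I:=\{z\in\CC^n:z^I\in\Omega\}
\]
are open. A domain of this topology is an \emph{st-domain}. A function $f:\Omega\to\HH$ is \emph{weakly slice regular} if each map $z\mapsto f(z^I)$ is $I$-holomorphic, that is, differentiable and annihilated by all $\partial_{\alpha_k}+I\partial_{\beta_k}$. Domains of existence and of slice regularity are defined as in Definition \ref{def-ex}, with these functions and this topology.

Consider the paths in $\CC^n$ which start in $\RR^n$ and lie in $U_I\cap U_J$ for some $I\ne J$. As in \cite{DJRS}, their endpoints form the set $\Omega_{2ps}$, and $\Omega$ is \emph{$2$-path-symmetric} if each of these paths lies in every $U_K$.

\begin{thm}[Levi problem on the cone]\label{thm-cone}
Let $\Omega\subset\HH^n_s$ be an st-domain meeting $\RR^n$, and suppose that $\Omega_{2ps}$ has $C^2$ boundary. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
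\item $\Omega$ is the domain of existence of a weakly slice regular function.
\item $\Omega$ is a domain of slice regularity.
\item $\Omega$ is $2$-path-symmetric and every $U_I$ is pseudoconvex.
\end{enumerate}
\end{thm}

No regularity is required of the slices $U_I\neq\Omega_{2ps}$, and there may be infinitely many of them. The smoothness of $\Omega_{2ps}$ is used for (iii)$\Rightarrow$(i), and we do not claim that implication without it.

We use the following classical facts \cite{CT,Oka,DG,JP}. A connected Riemann domain over $\CC^n$ is pseudoconvex if and only if it is Stein, if and only if it is the domain of existence of a holomorphic function. Envelopes of holomorphy, and domains of existence of tuples of functions, are pseudoconvex. A Riemann domain which is pseudoconvex over a neighborhood of each point of $\CC^n$ is pseudoconvex.

\section{Quaternionic Riemann domains}\label{sec-riemann}

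In this section we identify the space of slice regular germs with a space of the form $X_\HH$.

A continuous section $\sigma$ of $X$ over a symmetric open set $V$ gives a section $x\mapsto(x,\sigma|_{[x]})$ of $X_\HH$ over $\Omega_V$. We take the images of open sets under such sections as a basis for the topology. Two sections of $X$ which agree on $[x]$ agree near $[x]$. Two sections which differ at a point of $[x]$ differ on a neighborhood of that point, and this neighborhood meets $[x']$ for all $x'$ near $x$. Hence $X_\HH$ is a Riemann domain over $\HH^n$. For the same reason,
\begin{equation}\label{eq-comp}
\text{the set of components of $X$ met by $\sigma$ is locally constant on $X_\HH$.}
\end{equation}

Let $\mathcal E$ be the \'etal\'e space of germs of $\HH$-valued holomorphic functions on $\CC^n$. Its components are domains of existence of pairs of holomorphic functions, so $\mathcal E$ is pseudoconvex.

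\begin{prop}\label{pr-germs}
The \'etal\'e space of slice regular germs is isomorphic to $\mathcal E_\HH$.
\end{prop}

\begin{proof}
A point of $\mathcal E_\HH$ over $x$ is the germ along $[x]$ of a holomorphic function $\Phi$. Send it to the germ of $\ext\Phi$ at $x$. By the definitions, this map is a surjective local homeomorphism.

For injectivity, suppose that $\ext\Phi=0$ near $x=z^J$. Then $\sum_HJ'_HF_H(z')=0$ for all $(z',J')$ near $(z,J)$. The sum has the form $a+J_1'b$ with $a,b$ independent of $J_1'$, and two values of $J'_1$ give $a=b=0$. Repeating the argument with $J'_2,\dots,J'_n$, we get $F_H(z')=0$ for all $H$. Hence $\Phi(z'^{\eps})=\sum_H\eps_Hi^{|H|}F_H(z')=0$, so $\Phi$ vanishes near $[x]$.
\end{proof}

\begin{lem}\label{lem-cap}
Let $U\subset\HH^n$ be open, with $U\cap\Sp_x$ connected for every $x\in U$, and let $D=\bigcup_{x\in U}[x]$. Every $f\in\SR(U)$ is the restriction of $\ext\Phi$ for some $\Phi\in\OO(D,\HH)$.
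\end{lem}

\begin{proof}
The germs of $f$ form a continuous section $x\mapsto(x,\sigma_x)$ of $\mathcal E_\HH$. Along $U\cap\Sp_x$ the map $y\mapsto\sigma_y$ is locally constant, hence constant. So we may define $\Phi(z)$ as the value of the germ $\sigma_x(z)$, for any $x\in U$ with $z\in[x]$. Each $z'$ near $z$ belongs to $[x']$ for some $x'$ near $x$. Therefore $\Phi$ represents $\sigma_x(z)$ near $z$, which proves the lemma.
\end{proof}

\begin{prop}\label{pr-suff}
Let $X$ be pseudoconvex. Every component $Z$ of $X_\HH$ is isomorphic to a component of the space of slice regular germs. In particular, if $Z$ is isomorphic to $\Omega\subset\HH^n$, then $\Omega$ is a domain of existence.
\end{prop}

\begin{proof}
By \eqref{eq-comp} we may assume that $X$ has finitely many components $X_1,\dots,X_m$. Let $X_k$ be the domain of existence of $g_k\in\OO(X_k)$. The germs of the functions $g_k+kj$ identify $X_1,\dots,X_m$ with distinct components of $\mathcal E$; here $k$ is the integer index. By \eqref{eq-comp} applied to $\mathcal E$, the set $X_\HH$ is then open and closed in $\mathcal E_\HH$. Proposition \ref{pr-germs} gives the first statement.

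If $Z\cong\Omega$, this component consists of the germs of one function $f\in\SR(\Omega)$. Suppose that $\tilde f\in\SR(\Omega_2)$ shares a germ with $f$, where $\Omega_2$ is connected. All germs of $\tilde f$ then lie in this component, so $\Omega_2\subset\Omega$.
\end{proof}

\section{Interpolation Theorem}\label{sec-int}

In this section we prove Theorem \ref{thm-int}. Collecting terms in \eqref{eq-ext}, we obtain
\[
\ext\Phi(x)=\sum_{w\in[x]}c_w(x)\Phi(w),\qquad\sum_w c_w(x)=1,\qquad\sum_w|c_w(x)|\le2^n,
\]
with quaternions $c_w(x)$ independent of $\Phi$. For each $x$, fix $w(x)\in[x]$ whose coefficient $c(x)$ is not zero.

\begin{proof}[Proof of Theorem \ref{thm-int}]
By Lemma \ref{lem-cap}, $\SR(\Omega)=\ext\OO(D,\HH)$.

(iii)$\Rightarrow$(i) Let $K\subset\Omega$ be compact and $L=\bigcup_{x\in K}[x]$. The holomorphic hull $\widehat L$ of $L$ in $D$ is compact. Suppose that $w(x)\notin\widehat L$. Choose $h\in\OO(D)$ with $h(w(x))=1>\sup_L|h|$, and a polynomial $q$ equal to $1$ at $w(x)$ and to $0$ at the other points of $[x]$. The functions $\ext(qh^m)$ take the value $c(x)$ at $x$ and tend to $0$ uniformly on $K$. So $x\notin\widehat K_\Omega$. Hence $\widehat K_\Omega$ lies in the compact set $\{x:[x]\cap\widehat L\ne\varnothing\}\subset\Omega$.

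(i)$\Rightarrow$(iii) The restriction of $f\in\SR(\Omega)$ to $D$ is a pair of holomorphic functions. So the holomorphic hull of a compact set $L\subset D$ lies in $\widehat L_\Omega$, and $D$ is holomorphically convex.

(iii)$\Rightarrow$(ii) The sets $[x_\nu]$ are disjoint, and their union is closed and discrete in $D$. Given $a_\nu\in\HH$, interpolation on Stein manifolds yields $\Phi\in\OO(D,\HH)$ with $\Phi(w(x_\nu))=c(x_\nu)^{-1}a_\nu$ and $\Phi=0$ at the remaining points of the union. Then $\ext\Phi(x_\nu)=a_\nu$.

(ii)$\Rightarrow$(iii) A sequence in $D$ without accumulation points in $D$ has a subsequence to which (ii) applies. So some holomorphic function is unbounded on it, and $D$ is holomorphically convex.
\end{proof}

\section{Two counterexamples}\label{sec-ex}

In this section we construct the domains of Theorem \ref{thm-levi}. On the first two variables we use the real coordinates
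\[
s=\alpha_2-\alpha_1,\qquad t=\alpha_2+\alpha_1,\qquad u=\beta_2-\beta_1,\qquad v=\beta_2+\beta_1.
\]
Conjugation of $z_1$ exchanges $u$ and $v$, and conjugation of $z_2$ sends $(u,v)$ to $(-v,-u)$. The \emph{standard structure} on $\CC^2$ has holomorphic coordinates $s+iu$, $t+iv$. The \emph{reflected structure}, for which $\bar z_1$ and $z_2$ are holomorphic, has coordinates $s+iv$, $t+iu$.

We need one consequence of the Cauchy estimates.
\begin{itemize}
\item[$(*)$] If a function is holomorphic on two concentric polydiscs with radii $(a_k)$ and $(b_k)$, its Taylor series converges on the polydisc with radii $(\sqrt{a_kb_k})$.
\end{itemize}

The first example consists of two half-spaces joined through windows. Let $W\subset\RR^2$ be the union of the open squares of side $3/2$, parallel to the axes, with centers $(m,3m)$ and $(3m,m)$, $m\in\mathbb Z$. Distinct centers differ by at least $2$ in one coordinate, so distinct squares are at distance at least $1/2$. The set
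\begin{equation}\label{eq-windows}
D:=\{z\in\CC^n:s\ne0\ \text{ or }\ (u,v)\in W\}
\end{equation}
is open, connected and symmetric. It contains $\RR^n$ and is different from $\CC^n$.

\begin{prop}\label{pr-windows}
For $D$ as in \eqref{eq-windows}, the domain $\Omega_D$ is locally a domain of existence, and every $f\in\SR(\Omega_D)$ extends to $\HH^n$.
\end{prop}

\begin{proof}
Let $x\in\partial\Omega_D$. Take disjoint balls $B_p$ centered at the points $p\in[x]$, with a common radius less than $1/10$, and let $V$ be their union. The projection of $B_p$ to the $(u,v)$-plane meets at most one square. Write this square as $T_p\times T'_p$, with $T_p=T'_p=\varnothing$ if there is none. Put
\[
X:=\bigcup_{p\in[x]}\{z\in B_p:s\ne0\ \text{ or }\ u\in T_p\}.
\]
Each piece is the intersection of a ball with the preimage of a planar open set under $s+iu$. So $X$ is pseudoconvex. Clearly $D\cap V\subset X$. Conversely, let $z\in B_p$ have $s=0$, and suppose that both $z$ and its image under conjugation of $z_1$ lie in $X$. Then $u\in T_p$ and $v\in T'_p$, so $z\in D$. Hence $X_\HH=\Omega_D\cap\Omega_V$, and Proposition \ref{pr-suff} gives the first claim.

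Let $g\in\OO(D)$ and $u_0\in\RR$. Choose $m\in\mathbb Z$ with $|u_0-m|\le1/2$. In the coordinates $(s+iu,t+iv,z_3,\dots,z_n)$, consider polydiscs centered at $(\frac1{16}+iu_0,3mi,0,\dots,0)$. The set $D$ contains the one with radii $(\frac14,\frac12,\dots,\frac12)$ and, for every $R$, the one with radii $(\frac1{16},R,\dots,R)$. By $(*)$, the Taylor series of $g$ converges on
\[
Z:=\big\{\,\big|s+iu-\tfrac1{16}-iu_0\big|<\tfrac18\,\big\}.
\]
Its sum equals $g$ on the connected set $Z\cap D$. The sets $Z$ cover $\{s=0\}$ and $D$ is dense, so $g$ extends to an entire function. Lemma \ref{lem-cap} gives the second claim.
\end{proof}

For the second example we have to round corners between faces which are pseudoconvex for different structures. Call a smooth real function $\rho$ on $\CC^2$ \emph{good at $p$} if $d\rho(p)\ne0$ and, for at least one of the two structures, its Levi form $\mathcal L_\rho$ is positive on $\ker\partial\rho(p)$.

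\begin{lem}\label{lem-smooth}
Let $\rho_1,\dots,\rho_m$ be smooth on $\CC^2$, with $\{\max_k\rho_k\le0\}$ compact. At each zero $p$ of $\max_k\rho_k$, suppose that the functions $\rho_k$ vanishing at $p$ have the following properties:
\begin{enumerate}[label=(\alph*)]
\item their differentials at $p$ are linearly independent over $\RR$;
\item any two of them satisfy $\partial\rho_k\wedge\partial\rho_l\ne0$ at $p$ for at least one structure;
\item each is good at $p$.
\end{enumerate}
Then, for large $M$, the function $\rho:=M^{-1}\log\sum_ke^{M\rho_k}$ is good at all its zeros.
\end{lem}

\begin{proof}
At a zero of $\rho$ the numbers $\lambda_k=e^{M\rho_k}$ have sum $1$, and $d\rho=\sum\lambda_kd\rho_k$. For either structure and $\xi\in\ker\partial\rho$,
\begin{equation}\label{eq-levi}
\mathcal L_\rho(\xi)=\sum_k\lambda_k\mathcal L_{\rho_k}(\xi)+M\sum_k\lambda_k|\partial\rho_k(\xi)|^2.
\end{equation}
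Suppose that the claim fails at zeros $p_M$ for a sequence $M\to\infty$. We may assume that $p_M\to p$ and $\lambda_k\to\lambda_k^*$. Then $\max_k\rho_k(p)=0$, and $\lambda^*_k>0$ only if $\rho_k(p)=0$. By (a), $d\rho(p_M)$ has a nonzero limit.

If some $\lambda_k^*=1$, use the structure given by (c). On unit vectors of $\ker\partial\rho$, the first sum in \eqref{eq-levi} has a positive limit and the second is nonnegative. Otherwise two of the $\lambda_k^*$ are positive, and we use the structure given by (b). The first sum is then bounded and the last term tends to $+\infty$. In both cases $\rho$ is good at $p_M$ for large $M$, a contradiction.
\end{proof}

\begin{prop}\label{pr-tunnel}
There is a domain with the properties in Theorem \ref{thm-levi} (iii).
\end{prop}

\begin{proof}
We remove from a ball two parallel tubes and a thinner tube joining them, together with their reflections. Put $y=v-1000$. Let $\theta\ge0$ be smooth on $\RR$, with $\theta(s)=0$ for $|s|\le20$ and $\theta(s)\ge1$ for $|s|\ge20.5$. Define
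\begin{align*}
r_0&:=s^2+t^2+u^2+v^2-1100^2,\\
r_\pm&:=1-(s\mp20)^2-y^2,\qquad r_1:=\tfrac14-t^2-y^2-\theta(s).
\end{align*}
Let $\mathcal R$ consist of these functions and their compositions with the maps $z\mapsto z^\eps$. Let $G$ be the set where all members of $\mathcal R$ are negative.

\emph{Step 1: the boundary.} Inside the ball $\{r_0\le0\}$, the slab $|y|\le1$ lies in $\{v>|u|\}=\{\beta_1>0,\ \beta_2>0\}$. So the three tubes do not meet their reflections there, and by symmetry it is enough to examine $r_0,r_\pm,r_1$ at a zero of $\max\mathcal R$.

If $r_1$ vanishes at such a point, then $|s|<20.5$ and $|y|\le\frac12$. Since $r_\pm\le0$, we get $(s\mp20)^2\ge\frac34$. Thus $|s|<20$, and near the point $r_1$ depends only on the standard coordinate $t+iv$. The functions $r_\pm$ depend only on the reflected coordinate $s+iv$, and they have no common zero.

Condition (a) holds. Indeed, at their zeros $dr_1$ is a nonzero combination of $dt,dv$, and $dr_\pm$ is a nonzero combination of $ds,dv$. If $r_1=r_\pm=0$, then $dr_\pm$ involves $ds$. If $r_0=r_1=0$, then $dr_0$ involves $du$. If $r_0=r_\pm=0$, then $dr_0$ involves $dt$ or $du$.

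For (b), represent two real-independent covectors by $a,b\in\CC^2$, and suppose that they are complex-dependent for both structures. Then $b=\lambda a$ and $(\bar b_1,b_2)=\mu(\bar a_1,a_2)$. If $a_1a_2\ne0$, this gives $\lambda=\mu=\bar\lambda$, a contradiction. Each of $dr_1$ and $dr_\pm$ has $a_1a_2\ne0$, so (b) holds.

Now add $\eta|z|^2$ to every member of $\mathcal R$. By compactness, (a) and (b) persist for small $\eta>0$. Let $r$ depend only on a holomorphic coordinate $w$, with $dr\ne0$. A unit vector $\xi\in\ker\partial(r+\eta|z|^2)$ satisfies $dw(\xi)=O(\eta)$, so the Levi form at $\xi$ is $\eta+O(\eta^2)$. Hence (c) holds as well for small $\eta$.

Lemma \ref{lem-smooth} gives a symmetric function $\rho$ which is good at its zeros. We have $\{\rho\le0\}\subset G$, and $\{\rho<0\}$ contains any prescribed compact subset of $G$ if $\eta$ is small and $M$ is large. These properties are stable under $C^2$-small changes on a large closed ball. Working in such a ball, we may therefore take $\rho$ to be a polynomial in $\alpha_k$ and $\beta_k^2$. It is then a real polynomial on $\HH^2$.

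\emph{Step 2: the domain.} Use as $(w_1,w_2)$ either the standard coordinates $(t+iy,s+iu)$ or the reflected coordinates $(s+iy,t+iu)$, and put
\[
P(a,b):=\{|w_1-4i|<a,\ |w_2-30|<b\}.
\]
In both cases the closure of $P(18,128)$ lies in $\{r_0<0,\ \beta_1>0,\ \beta_2>0\}$. On the closure of $P(2,128)$ we have $y\ge2$. On the closure of $P(18,8)$ we have $s\ge22$ in the standard case, and $|s|\le18$, $t\ge22$ in the reflected case. So these four closed bidiscs lie in $G$. So does the segment $s=30$, $t=u=0$, $0\le v\le1004$.

The union of these five sets is compact and connected, and it meets $\RR^2$. Choose $\rho$ negative on it, and let $D$ be the component of $\{\rho<0\}$ containing it. Since $D$ contains a real point, it is symmetric. Positivity for the reflected structure at $p$ means strict pseudoconvexity of $\partial D$ at $(\bar p_1,p_2)$. Thus $\Omega_D$ is bounded and strictly Levi convex, with real analytic boundary.

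\emph{Step 3: extension.} Let $B$ be the intersection of the standard and the reflected bidisc $P(6,32)$. It is convex, and the four sets $B^\eps$ are disjoint. It contains the points $p$ and $p'$ given by $s=t=u=0$ and, respectively, $y=0$ and $y=4$. Since $r_1(p)>0$, we have $p\notin D$. The point $p'$ lies in both bidiscs $P(2,128)$.

Let $g\in\OO(D)$. Each function $z\mapsto g(z^\eps)$ is holomorphic or antiholomorphic on $D$ for one of the two structures. By $(*)$, its germ at $p'$ extends to $B$. So every $\Phi\in\OO(D,\HH)$ agrees near $[p']$ with a holomorphic function on $V=\bigcup_\eps B^\eps$. The set $\Omega_V$ is connected and contains $p$. Hence $\SR(\Omega_D)$ extends beyond $\Omega_D$.
\end{proof}

\section{$2$-path-symmetric Riemann domains}\label{sec-cone}

In this section $\Omega\subset\HH^n_s$ satisfies the hypotheses and condition (iii) of Theorem \ref{thm-cone}. We write $D:=\Omega_{2ps}$ and exclude the trivial case $D=\CC^n$. Since $U_{-I}$ is the conjugate of $U_I$, no $U_I$ equals $\CC^n$.

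For $I\ne J$, the set $D$ is the union of the components of $U_I\cap U_J$ which meet $\RR^n$. With $\varphi:=-\log\delta_D$ and $\varphi_I:=-\log\delta_{U_I}$, it follows that
\begin{equation}\label{eq-two}
\partial D\cap U_I\cap U_J=\varnothing,\qquad\varphi=\max(\varphi_I,\varphi_J)\ \text{ on }D.
\end{equation}
Every component of $U_I$ meets $\RR^n$, since otherwise it would give a proper open and closed subset of $\Omega$. So $U_I\ne D$ implies $U_I\cap\partial D\ne\varnothing$. By \eqref{eq-two} this happens for at most countably many $I$. Fix a countably infinite set $S_0\subset\Sp$ containing them.

As in \cite{DJRS}, for $J\in\Sp$ let $Y_J$ be obtained by gluing the sets $U_I$, $I\ne J$, along $D$. By \eqref{eq-two} it is Hausdorff, so it is a Riemann domain over $\CC^n$.

\begin{prop}\label{pr-stein}
Each $Y_J$ is pseudoconvex.
\end{prop}

\begin{proof}
On $D$ put $\tau_I:=\varphi-\varphi_I\ge0$. By \eqref{eq-two}, the sets $\{\tau_I>0\}$ are pairwise disjoint. Define $\psi$ on $Y_J$ by
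\[
\psi:=\inf_{I\ne J}\varphi_I=\varphi-\sum_{I\ne J}\tau_I\ \text{ on }D,\qquad\psi:=\varphi_I\ \text{ on }U_I\setminus D.
\]
Since $\varphi\to+\infty$ at $\partial D$, we have $\psi=\varphi_I$ near each point of $U_I\setminus D$. On $D$ the function $e^{-\psi}$ is Lipschitz. So $\psi$ is continuous, and clearly $\psi\ge-\log\delta_{Y_J}$.

Let $p\in\partial D$, and let $B$ be a ball about $p$ so small that $\varphi$ is $C^2$ on $D\cap B$. We show that $\psi$ is plurisubharmonic on $D\cap B$. Restrict all functions to a complex line. The function $\varphi_I=\sup_{a\notin U_I}(-\log|z-a|)$ is locally semiconvex, so $\tau_I$ is locally semiconcave. The measure $\Delta\tau_I$ is at most $\Delta\varphi$, and hence its singular part is nonpositive. By Alexandrov's theorem \cite[\S6.4]{EG}, $\tau_I$ has a second order expansion almost everywhere, and the trace of its Hessian is the density of the absolutely continuous part. This Hessian vanishes at density points of $\{\tau_I=0\}$. Therefore
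\[
\Delta\tau_I\le\mathbf 1_{\{\tau_I>0\}}\,\Delta\varphi.
\]
The sets $\{\tau_I>0\}$ are disjoint and $\Delta\varphi\ge0$. So $\varphi$ minus any finite sum of distinct $\tau_I$ is subharmonic, and the decreasing limit $\psi$ is subharmonic too.

Let $Y'$ be the part of $Y_J$ over $B$. The function $\max(\psi,-\log\delta_B)$ is continuous and plurisubharmonic on $Y'$, and it dominates $-\log\delta_{Y'}$. By the maximum principle, analytic discs in $Y'$ whose boundaries stay in a compact set keep a fixed distance from the boundary of $Y'$. This is the continuity principle, so $Y'$ is pseudoconvex.

Over a ball $B$ disjoint from $\partial D$, the space $Y_J$ is either $B$ or a disjoint union of sets $U_I\cap B$. Thus $Y_J$ is locally pseudoconvex over $\CC^n$, and hence pseudoconvex.
\end{proof}

\begin{lem}\label{lem-build}
Let $g\in\OO(Y_J)$, with restrictions $g_I$ to $U_I$. There is a weakly slice regular function $h$ on $\Omega$ such that
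\[
|h(z^I)|\ge\tfrac12|I-J|\,|g_I(z)|,\qquad z\in U_I,\ I\ne J.
\]
\end{lem}

\begin{proof}
We use the formula of \cite{DJRS}. With $L=-J$, put
\[
h(z^I):=\frac{1-IL}2\,g_I(z)^L+\frac{1+IL}2\,g_{-I}(\bar z)^L,
\]
where $(a+ib)^L=a+Lb$. The undefined function $g_J$ occurs only with coefficient zero. The expression is invariant under $(z,I)\mapsto(\bar z,-I)$ and is independent of $I$ for real $z$, so $h$ is well defined.

The identities $I(1\mp IL)=\pm(1\mp IL)L$ show that both terms are $I$-holomorphic. They also show that the terms lie in different eigenspaces of the orthogonal involution $q\mapsto IqL$. So the terms are orthogonal, and the estimate follows from $|1-IL|=|I-J|$.
\end{proof}

\begin{lem}\label{lem-escape}
Let $z_\nu\in U_I$ converge to $p\notin U_I$. There is $J\in S_0\setminus\{I\}$ such that the sequence has no accumulation point in $Y_J$.
\end{lem}

\begin{proof}
At most one unit $K$ satisfies $p\in\partial D\cap U_K$, and such a unit belongs to $S_0\setminus\{I\}$. Take it as $J$ if it exists, and otherwise take any $J\in S_0\setminus\{I\}$. An accumulation point in $Y_J$ would lie over $p$ in some $U_K$ with $K\ne I,J$. In $Y_J$ the sets $U_I$ and $U_K$ meet only in $D$. This forces $p\in\partial D\cap U_K$, contrary to the choice of $J$.
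\end{proof}

\section{Proofs of the main theorems}\label{sec-proof}

In this section we assemble the preceding results.

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i)$\Rightarrow$(ii) is immediate, and (iii)$\Rightarrow$(i) is Proposition \ref{pr-suff}. The last statement of the theorem follows from Propositions \ref{pr-germs} and \ref{pr-suff}, since $\mathcal E$ is pseudoconvex.

(ii)$\Rightarrow$(iii) Let $U\subset\Omega$ be a product of open balls of $\HH$. It meets each $\Sp_x$ in a connected set. By Lemma \ref{lem-cap}, every $f\in\SR(\Omega)$ extends from $U$ to the connected open set $\bigcup_{x\in U}\Sp_x$. By (ii), this set lies in $\Omega$. Hence $\Omega=\Omega_D$ is axially symmetric.

Let $X$ be the disjoint union of the envelopes of holomorphy of the components of $D$. The inclusion $D\subset X$ gives an open embedding $\iota:\Omega\to X_\HH$. Suppose that $\iota(\Omega)$ has a boundary point $(x,\sigma)$. Since $X_\HH$ is Hausdorff, $x\notin\Omega$. Extend $\sigma$ to a continuous section over a symmetric neighborhood $V$ of $[x]$, and let $\Omega_2\subset\Omega_V$ be a ball about $x$. The section of $X_\HH$ defined by $\sigma$ agrees with $\iota$ on a nonempty open set $\Omega_1\subset\Omega\cap\Omega_2$.

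Every $f\in\SR(\Omega)$ has the form $\ext\Phi$, and $\Phi$ extends holomorphically to $X$. The function $\ext(\Phi\circ\sigma)$ is slice regular on $\Omega_2$ and equals $f$ on $\Omega_1$. This contradicts (ii). So $\iota(\Omega)$ is a component of $X_\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-levi}]
Parts (ii) and (iii) are Propositions \ref{pr-windows} and \ref{pr-tunnel}. For (i), let $x\in\partial\Omega_D$. Let $V$ be the union of disjoint balls $B_p$, $p\in[x]$, with a common small radius.

Suppose that the Levi form has a negative eigenvalue at every $p\in[x]$. By Levi's extension theorem, if the radius is small enough, every holomorphic function on $D$ extends to $D\cup V$. Then $\SR(\Omega_D)$ extends beyond $\Omega_D$.

Suppose instead that $\partial D$ is strictly pseudoconvex at some $p\in[x]$. For a small radius, $X:=(D\cap B_p)\cup\bigcup_{q\ne p}B_q$ is pseudoconvex, and $X_\HH=\Omega_D\cap\Omega_V$. Proposition \ref{pr-suff} applies.
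\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
(i)$\Rightarrow$(ii) is immediate. For the other implications we use the representation formula \cite{DRS2}
\begin{equation}\label{eq-rep}
f(z^K)=(K-J)(I-J)^{-1}f(z^I)+(K-I)(J-I)^{-1}f(z^J),\qquad I\ne J.
\end{equation}
Its right side is $K$-holomorphic on $U_I\cap U_J$, and the two sides agree at real points. So it holds on every component of $U_I\cap U_J\cap U_K$ which meets $\RR^n$.

(ii)$\Rightarrow$(iii) The first part is the argument of \cite{DRS1}. Suppose that a path starting in $\RR^n$ lies in $U_I\cap U_J$ and first leaves $U_K$ at $p$. Then $p\notin\RR^n$. For a small ball $B$ about $p$, the set $B^K$ is an st-domain, and \eqref{eq-rep} extends every $f$ to it. This contradicts (ii).

Suppose that $U_I$ is not pseudoconvex. Then there is $p\in\partial U_I$ such that, for each small ball $B$ about $p$, all holomorphic functions on $U_I$ extend to $B$ from some fixed nonempty open set $V\subset(B\cap U_I)\setminus\RR^n$. Take $\Omega_1=V^I$. If $p\notin\RR^n$, take $\Omega_2=B^I$. If $p\in\RR^n$, the Taylor series at $p$, written with coefficients on the right, gives an extension to $\Omega_2=\bigcup_KB^K$. Again (ii) fails.

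(iii)$\Rightarrow$(i) We use the notation of Section \ref{sec-cone}. By \eqref{eq-rep}, the weakly slice regular functions form a Fr\'echet space under locally uniform convergence on the sets $U_I$, $I\in S_0$.

Let $U$ be one of the countably many sets $D$ and $U_I$, $I\in S_0$. Let $B\not\subset U$ be a ball with rational center and radius, and $V$ a component of $B\cap U$. For each such choice, fix a sequence of distinct points $z_\nu\in V$ converging to a point of $\partial U$. Choose $J\in S_0$ by Lemma \ref{lem-escape}. If $U=U_I$, let $S=\{I\}$. If $U=D$, let $S$ run through countably many compact sets with union $\Sp\setminus\{J\}$. For $N\in\mathbb N$, consider
\[
A:=\Big\{f:\ \sup_\nu|f(z_\nu^K)|\le N\ \text{ for some }K\in S\Big\}.
\]
By \eqref{eq-rep} and the compactness of $S$, the set $A$ is closed.

It also has empty interior. Given $f$, Proposition \ref{pr-stein} and interpolation on Stein manifolds give $g\in\OO(Y_J)$ with
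\[
|g(z_\nu)|\ge\nu\Big(1+\max_{K\in S}|f(z_\nu^K)|\Big).
\]
With $h$ as in Lemma \ref{lem-build}, we have $f+\lambda h\notin A$ for every real $\lambda\ne0$. By Baire's theorem, some $f$ lies in none of the countably many sets $A$. For every $I\in\Sp$, every rational ball $B\not\subset U_I$ and every component $V$ of $B\cap U_I$, this function is unbounded on $V^I$.

Suppose that $f$ extends beyond $\Omega$, to a function $\tilde f$ on $\Omega_2$. By the identity principle on st-domains \cite{DRS2}, $f=\tilde f$ on a component $\Omega'$ of $\Omega\cap\Omega_2$. This component is open, so it is not closed in $\Omega_2$. Hence, in some slice $I$, it accumulates at a point $p^I\in\Omega_2\setminus\Omega$. Take a rational ball $B\ni p$ whose closure lies in the $I$-slice of $\Omega_2$. Some component $V$ of $B\cap U_I$ satisfies $V^I\subset\Omega'$. Then $f$ is bounded on $V^I$, a contradiction. Therefore $\Omega$ is the domain of existence of $f$.
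\end{proof}

\end{document}
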